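\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\lb}{\overline\lambda}

\title{The value of conceptual knowledge without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Davies and Sankar (2025) show that conceptual knowledge gains value when prior variance is concentrated on fewer concepts. They assume a normal prior and a sample designed in advance. We prove their theorem for every log-concave distribution of the concepts' independent coefficients, whether the sample is designed in advance or sequentially. For sequential samples we characterize all finite-variance distributions for which the theorem holds: it holds if and only if the demand for precision has price elasticity at least one half. Every discrete distribution fails this test. Log-concave distributions pass it because of a gradient estimate for the optimal stopping problem of sequential least-squares estimation.
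\end{abstract}

\section{Introduction}

An experimenter who knows where her uncertainty lies can direct her experiments there. For example, a farmer who knows that fertilizers work mainly by supplying nitrogen can spend most of her trials measuring the effect of nitrogen. One expects such knowledge to be worth more when fewer factors account for her uncertainty.

Davies and Sankar (2025, hereafter ``DS'') confirm this in their Theorem~1. They model concepts as eigenvectors of a prior variance matrix. They show that the value of knowing these concepts is non-negative, is zero when the eigenvalues coincide, and weakly rises when the eigenvalues undergo a mean-preserving spread.

Their proof works with a closed-form solution that requires a normal prior. Normality rules out effects that are bounded or skewed. It also makes posterior variances independent of outcomes, so that nothing is gained by adapting later trials to earlier ones. We ask which priors support their conclusion, and whether it survives adaptation.

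\paragraph{Contributions}
First, we extend DS's theorem from the normal distribution to all log-concave distributions, including the uniform, exponential, logistic, and Laplace. The extension covers both fixed and sequential samples, and gives strict inequalities.

Second, we find the exact scope of the theorem for sequential samples. It holds precisely when the demand for precision has elasticity at least one half. This condition is also necessary for fixed samples, and every discrete distribution violates it.

Third, we prove the elasticity bound for sequential estimation under any log-concave prior. This is the main technical step. The stopping problem has no explicit solution in general, and we obtain the bound from a maximum principle.

\paragraph{Overview}
Section~\ref{s:example} shows by example that some restriction on the prior is needed. Section~\ref{s:framework} presents the model, and Section~\ref{s:prelim} reduces it to scalar problems. Section~\ref{s:value} treats log-concave distributions (Theorems~\ref{t:main} and~\ref{t:concave}). Section~\ref{s:which} gives the characterization (Theorem~\ref{t:iff}). Section~\ref{s:lit} reviews earlier work and Section~\ref{s:end} lists what remains open. The appendix contains the proofs.

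\section{An illustrative example}\label{s:example}

\paragraph{Environment}
A farmer wants to estimate two independent effects $\gamma_k=\sqrt{\lambda_k}Z_k$, where $Z_k=\pm1$ with equal probabilities and $\lambda_1+\lambda_2=2$. She divides $n$ trials between them. Each trial reveals one effect plus standard normal noise. (By Proposition~\ref{p:reduce} below, mixing the effects within a trial would not help.) Her loss is the average of her two squared errors. Let $\Phi$ be the standard normal distribution function.

\paragraph{Equal variances}
If $\lambda_1=\lambda_2=1$, then she can split the trials evenly and guess each sign. Her expected loss is at most $4\Phi(-\sqrt{n/2})\le2e^{-n/4}$.

\paragraph{Unequal variances}
Now let $\lambda_2=1/n$, so that the first effect carries almost all of the variance. Even if she spends every trial on the second effect, her best guess of its sign is wrong with probability $\Phi(-1)>0.15$. The posterior variance of a sign is at least twice the posterior probability of guessing it wrongly. So her expected loss exceeds $0.15/n$.

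At $n=40$, the spread multiplies her minimal loss by more than forty. A large binary effect is easy to learn almost exactly, whereas a small one is not. We show that no such reversal occurs under log-concavity.

\section{Framework}\label{s:framework}

\subsection{Environment}

\paragraph{Prior}
There are $K\ge2$ states, collected in the vector
\[
\theta=\mu+\sum_{k=1}^K\sqrt{\lambda_k}\,Z_kv_k .
\]
The agent knows the mean $\mu$, the orthonormal ``concepts'' $v_1,\dots,v_K$, and $\lambda=(\lambda_1,\dots,\lambda_K)\in(0,\infty)^K$. The $Z_k$ are independent draws from a known distribution $P$ with mean zero and variance one, which we call the \emph{shape}. Thus the $\lambda_k$ are the eigenvalues of the prior variance matrix. We do not order them, and we write $\lb$ for their mean. The shape is \emph{log-concave} if it has a density whose logarithm is concave, with the value $-\infty$ allowed. DS take $P$ to be normal.

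\paragraph{Data}
We choose units so that one observation has noise variance one. The agent has a budget $n>0$ and follows one of two protocols.
\begin{itemize}
\item \emph{Fixed samples.} She chooses a positive semi-definite Gram matrix $G$ with trace $n$. She observes $G^{1/2}\theta+u$, where $u\sim\mathcal N(0,I_K)$ is independent of $\theta$.
\item \emph{Sequential samples.} She chooses a finite number of rounds. In round $i$ she picks a unit vector $w^{(i)}$ and a size $h_i\ge0$, using earlier outcomes and a private randomization device. She then observes $\sqrt{h_i}\,\theta^Tw^{(i)}+u^{(i)}$, where $u^{(i)}$ is fresh standard normal noise. The sizes must satisfy $\E\sum_ih_i\le n$.
\end{itemize}

\paragraph{Actions and losses}
The agent then chooses $a\in\R^K$ and loses $\|a-\theta\|^2/K$. Let $\ell^*(\lambda)$ be the infimum of her ex ante expected loss under the given protocol. Optimal sampling has value $\pi^*(\lambda)\equiv\lb-\ell^*(\lambda)$.

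\subsection{Conceptual knowledge}

Following DS, we compare $\pi^*(\lambda)$ with its value when all concepts have equal variances. The \emph{value of conceptual knowledge} is
\[
\Pi(\lambda)\equiv\pi^*(\lambda)-\pi^*(\lb,\dots,\lb).
\]
A vector $\lambda'$ is a \emph{mean-preserving spread} of $\lambda$ if it majorizes $\lambda$. Equivalently, $\lambda$ is a convex combination of permutations of $\lambda'$ (Marshall et al., 2011, Chapter~2).

\subsection{Modeling assumptions}

Like DS, we allow fractional observations. For fixed samples this is harmless when $n\ge K$ is an integer: by the Schur--Horn theorem, every admissible $G$ then equals $\sum_{i=1}^nw^{(i)}(w^{(i)})^T$ for some unit vectors $w^{(i)}$.

Our benchmark holds the shape fixed. One could use the normal benchmark $n\lb^2/(K+n\lb)$ of DS instead. That would add to $\Pi$ a non-negative term depending on $\lambda$ only through $\lb$, and would not change the effect of any spread.

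\section{Preliminaries}\label{s:prelim}

\subsection{Error curves}

Consider the scalar version of the problem, in which the agent estimates a single $Z\sim P$ with budget $s\ge0$. Let $m_F(s)$ and $m_S(s)$ be the infima of her mean squared error under the fixed and sequential protocols. We write $m$ for the \emph{error curve} of whichever protocol is in use.

\begin{lemma}\label{l:curve}
For every shape and either protocol, $m$ is continuous, positive, and non-increasing, with $m(0)=1$ and $m(s)\le1/(1+s)$. The curve $m_S$ is convex. If $P$ is normal, then $m_F(s)=m_S(s)=1/(1+s)$.
\end{lemma}

\subsection{Optimal samples}

The agent may combine concepts in any way, but she does as well by studying them one at a time.

\begin{proposition}\label{p:reduce}
For every shape and either protocol,
\begin{equation}\label{e:reduce}
\ell^*(\lambda)=\frac1K\min\Big\{\sum_{k=1}^K\lambda_k\,m(\lambda_k\delta_k):\ \delta_1,\dots,\delta_K\ge0,\ \sum_{k=1}^K\delta_k=n\Big\}.
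\end{equation}
\end{proposition}

If $P$ is normal, then \eqref{e:reduce} is the allocation problem in DS. So in that case our $\Pi$ equals theirs under both protocols.

\subsection{Demand for precision}

The agent's \emph{demand} at price $p>0$ is the non-empty set
\[
D(p)\equiv\operatorname*{arg\,min}_{s\ge0}\,\{m(s)+ps\}.
\]
We call demand \emph{half-elastic} if
\begin{equation}\label{e:elastic}
\sqrt p\,s\le\sqrt{p'}\,s'\qquad\text{whenever }p>p',\ s\in D(p),\ s'\in D(p'),
\end{equation}
and \emph{strictly} so if, in addition, the inequality is strict whenever $s>0$. Where demand is a smooth positive function, \eqref{e:elastic} says that its price elasticity is at least one half in absolute value.

\begin{lemma}\label{l:demand}
If $m$ is convex and demand is (strictly) half-elastic, then $g(s)\equiv s\,m(s)$ is (strictly) concave on $(0,\infty)$.
\end{lemma}

\section{Value of conceptual knowledge}\label{s:value}

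\begin{theorem}\label{t:main}
Suppose the shape is log-concave. Under either protocol, and for all $K\ge2$ and $n>0$, the value $\pi^*$ is convex in $\lambda$. Moreover:
\begin{enumerate}
\item[(i)] $\Pi\ge0$;
\item[(ii)] $\Pi=0$ if and only if $\lambda_1=\dots=\lambda_K$;
\item[(iii)] no mean-preserving spread lowers $\Pi$, and every spread that raises the largest eigenvalue strictly raises $\Pi$.
\end{enumerate}
\end{theorem}

Theorem~1 of DS follows by taking a normal shape and a fixed sample. The extension rests on the following property of error curves.

\begin{theorem}\label{t:concave}
If the shape is log-concave, then $s\,m_F(s)$ and $s\,m_S(s)$ are strictly concave on $(0,\infty)$, and sequential demand is strictly half-elastic.
\end{theorem}

A concept with variance $x$ that receives $\delta>0$ observations contributes $g(x\delta)/\delta$ to the total loss. By Theorem~\ref{t:concave}, each further unit of prior variance adds less to this contribution than the last. So concentrating variance lowers the total.

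For fixed samples, Theorem~\ref{t:concave} follows quickly from known formulas for the derivatives of $m_F$. Those formulas do not apply to $m_S$, because the optimal stopping rule changes with the budget. We instead compare stopping rules at different prices. We show that an agent who would stop at time $t$ when the price is $p$ expects to continue until at least time $t\sqrt{p/p'}$ when the price is $p'<p$.

Theorem~\ref{t:main} also extends DS's results on deeper knowledge. Let $\lambda^{(J)}$ keep the $J$ largest eigenvalues and replace the others by their mean. DS show that $\lambda^{(J+1)}$ is a spread of $\lambda^{(J)}$, and that spreading $\lambda$ spreads $\lambda^{(J)}$. So for log-concave shapes, $\pi^*(\lambda^{(J)})$ is non-decreasing in $J$. Likewise, the budget needed to reach a target value weakly falls when $J$ rises or $\lambda$ is spread. These are the conclusions of their Theorems~3(i)--(iii) and~4.

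\section{Which shapes make knowledge valuable?}\label{s:which}

We now drop log-concavity.

\begin{theorem}\label{t:iff}
Fix any shape and either protocol. Each of the following statements implies the next.
\begin{enumerate}
\item[(a)] The function $s\,m(s)$ is concave on $(0,\infty)$.
\item[(b)] For all $K$ and $n$, no mean-preserving spread lowers $\Pi$.
\item[(c)] For $K=2$, we have $\Pi\ge0$ for all $n$ and $\lambda$.
\item[(d)] Demand is half-elastic.
\end{enumerate}
For sequential samples, the four statements are equivalent. For fixed samples, they are equivalent whenever $m_F$ is convex.
\end{theorem}

To interpret (d), suppose each observation costs one unit of squared error. A concept with variance $x$ then receives $s/x$ observations, where $s\in D(1/x^2)$. So (d) says that concepts with more variance never receive fewer observations. Discrete shapes violate this, as Section~\ref{s:example} suggests.

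\begin{proposition}\label{p:discrete}
Suppose $P$ is concentrated on a finite or countable set. Then, under either protocol, demand is not half-elastic. Hence $\Pi<0$ for $K=2$ and some $n$ and $\lambda$.
\end{proposition}

The exponent in \eqref{e:elastic} cannot be raised above one half for any shape. Indeed, comparing $s\in D(p)$ with $p^{-1/2}$ gives $\sqrt p\,s\le2$, while demand is positive at low prices.

\section{Related literature}\label{s:lit}

\paragraph{Value of information}
The model and the question come from DS, whose Theorem~1 is the closest earlier result that we know. Liang et al.\ (2022) study the dynamic allocation of attention under normal priors. Moscarini and Smith (2002) and Keppo et al.\ (2008) study the demand for information when there are finitely many states.

\paragraph{Estimation in normal noise}
We use the derivatives of $m_F$ computed by Guo et al.\ (2011), who also show that $m_F$ need not be convex. Toscani (2015) and Wibisono and Jog (2018) use log-concavity to sign second derivatives of other information measures along the heat flow. Our argument for fixed samples is of the same kind. Lozano et al.\ (2006) allocate power across independent non-normal inputs to maximize mutual information. The limit $s\,m_F(s)\to0$ for discrete shapes, which drives Proposition~\ref{p:discrete}, is due to Wu and Verd\'u (2011).

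\paragraph{Sequential estimation}
Ekstr\"om et al.\ (2022) study the scalar stopping problem for general priors and show that its continuation region shrinks over time. We use their formulation and filtering identities. The posterior process is also a case of Eldan's (2013) stochastic localization. Our addition is the quantitative comparison across prices. Its proof uses Bernstein's classical method of applying a maximum principle to a function of the gradient, as in Modica (1985).

\section{Conclusion}\label{s:end}

Concentrating variance on fewer concepts makes conceptual knowledge more valuable for every log-concave shape, but not for every shape. With sequential samples, the elasticity of demand decides the matter.

We have not settled three further cases: coefficients that are exchangeable and uncorrelated but dependent, samples of $n<K$ indivisible observations, and sequential budgets that must hold surely rather than on average. Our proof of Proposition~\ref{p:reduce} covers none of them. Also, for fixed samples with non-convex $m_F$, we have not shown that the necessary condition (d) is sufficient.

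\begin{thebibliography}{99}
\bibitem{BL} Brascamp, H.~J. and Lieb, E.~H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22.
\bibitem{DS} Davies, B. and Sankar, A. (2025). The value of conceptual knowledge. arXiv:2509.09170.
\bibitem{EKV} Ekstr\"om, E., Karatzas, I., and Vaicenavicius, J. (2022). Bayesian sequential least-squares estimation for the drift of a Wiener process. \emph{Stochastic Process. Appl.} 145. arXiv:1901.05410.
\bibitem{El} Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23.
\bibitem{G} Guo, D., Wu, Y., Shamai, S., and Verd\'u, S. (2011). Estimation in Gaussian noise: Properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory} 57. arXiv:1004.3332.
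\bibitem{KMS} Keppo, J., Moscarini, G., and Smith, L. (2008). The demand for information: More heat than light. \emph{J. Econ. Theory} 138.
\bibitem{Kr} Krylov, N.~V. (2008). \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. AMS.
\bibitem{LMS} Liang, A., Mu, X., and Syrgkanis, V. (2022). Dynamically aggregating diverse information. \emph{Econometrica} 90.
\bibitem{LTV} Lozano, A., Tulino, A.~M., and Verd\'u, S. (2006). Optimum power allocation for parallel Gaussian channels with arbitrary input distributions. \emph{IEEE Trans. Inform. Theory} 52.
\bibitem{MOA} Marshall, A.~W., Olkin, I., and Arnold, B.~C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.
\bibitem{Mo} Modica, L. (1985). A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.} 38.
\bibitem{MS} Moscarini, G. and Smith, L. (2002). The law of large demand for information. \emph{Econometrica} 70.
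\bibitem{PS} Peskir, G. and Shiryaev, A. (2006). \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser.
\bibitem{T} Toscani, G. (2015). A concavity property for the reciprocal of Fisher information and its consequences on Costa's EPI. \emph{Physica A} 432. arXiv:1410.2722.
\bibitem{WJ} Wibisono, A. and Jog, V. (2018). Convexity of mutual information along the heat flow. arXiv:1801.06968.
\bibitem{WV} Wu, Y. and Verd\'u, S. (2011). MMSE dimension. \emph{IEEE Trans. Inform. Theory} 57.
\end{thebibliography}

\appendix
\section{Proofs}

We use the following standard facts about filtering (see Ekstr\"om et al., 2022, Sections~2--3). Let $Y_t=tZ+W_t$, where $W$ is a Brownian motion independent of $Z\sim P$. Let $(\mathcal F_t)$ be the augmented filtration generated by $Y$ and an independent randomization device. For $t>0$, the posterior given $\mathcal F_t$ and $Y_t=y$ is
\[
P_{t,y}(dz)=\frac{e^{yz-tz^2/2}P(dz)}{\Xi(t,y)},\qquad \Xi(t,y)\equiv\int e^{yz-tz^2/2}P(dz).
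\]
Denote its mean, variance, and third central moment by $M$, $V$, and $\kappa$. These are smooth functions of $(t,y)$, with $M_y=V>0$ and $V_y=\kappa$. The process $Y$ solves $dY_t=M(t,Y_t)\,dt+dB_t$ for an $(\mathcal F_t)$-Brownian motion $B$. Its generator $\Lc\equiv\partial_t+M\partial_y+\frac12\partial_y^2$ satisfies
\begin{equation}\label{e:gen}
\Lc(f_y)=(\Lc f)_y-Vf_y,\qquad \Lc M=0,\qquad \Lc V=-V^2 .
\end{equation}
Put $M(0,0)=0$ and $V(0,0)=1$. The posterior mean is a continuous $L^2$-bounded martingale with differential $V\,dB$. So every finite stopping time $\tau$ satisfies
\begin{equation}\label{e:var}
\E V(\tau,Y_\tau)=1-\E\int_0^\tau V(t,Y_t)^2\,dt .
\end{equation}

A scalar sequential sample can be realized by observing increments of $Y$ over consecutive intervals of lengths $h_i$. Its total size $A=\sum_ih_i$ is then a stopping time, and its estimate $a$ is $\mathcal F_A$-measurable. Hence
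\begin{equation}\label{e:embed}
\E(Z-a)^2\ge\E V(A,Y_A).
\end{equation}

\subsection{Claims in Section~\ref{s:prelim}}

\subsubsection{Proof of Lemma~\ref{l:curve}}

We have $m_F(s)=\E V(s,Y_s)$. This is positive, and by \eqref{e:var} it is continuous and non-increasing. The best linear estimate gives $m_S(s)\le m_F(s)\le1/(1+s)$. The curve $m_S$ is non-increasing by definition. It is convex because the agent can randomize between two samples, and so it is continuous on $(0,\infty)$.

Take a scalar sequential sample with $\E A\le s$, and let $t>0$. On the event $\{A\le t\}$ the estimate is $\mathcal F_t$-measurable, so
\[
\E(Z-a)^2\ge\E[V(t,Y_t);A\le t],\qquad\text{while}\qquad \Pr(A>t)\le s/t .
\]
The integral of a strictly positive variable over events of probability at least $1/2$ is bounded away from zero. So taking $t=2s$ gives $m_S(s)>0$. Letting $s\to0$ with $t$ fixed gives $m_S(0+)\ge m_F(t)$, and letting $t\to0$ then gives $m_S(0+)=1$.

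If $P$ is normal, then $V=1/(1+t)$. So \eqref{e:embed} and Jensen's inequality give $m_S(s)\ge1/(1+s)$. \qed

\subsubsection{Proof of Proposition~\ref{p:reduce}}

After a translation and a rotation, $\theta_k=\sqrt{\lambda_k}Z_k$. Running a separate scalar sample with budget $\delta_k$ on each $\theta_k$ proves ``$\le$'' in \eqref{e:reduce}.

For ``$\ge$'', fix $k$ and reveal $(Z_j)_{j\ne k}$ to the agent. These variables are independent of $Z_k$.

In a fixed sample she can subtract their contributions. This leaves $\theta_kG^{1/2}e_k+u$, where $e_k$ is the $k$th basis vector. Put $\delta_k=\|G^{1/2}e_k\|^2=G_{kk}$. Her mean squared error on $\theta_k$ is then at least $\lambda_km_F(\lambda_k\delta_k)$.

In a sequential sample, treat the revealed variables as part of the randomization device. After subtracting known terms and possibly changing sign, round $i$ is a scalar round for $Z_k$ of size $\lambda_kh_i(w^{(i)}_k)^2$. Put $\delta_k=\E\sum_ih_i(w_k^{(i)})^2$. Her mean squared error on $\theta_k$ is then at least $\lambda_km_S(\lambda_k\delta_k)$.

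In both cases $\sum_k\delta_k\le n$. Sum over $k$ and use the monotonicity of $m$. The minimum in \eqref{e:reduce} is attained because $m$ is continuous. \qed

\subsubsection{Proof of Lemma~\ref{l:demand}}

The curve $m$ is convex and positive, and tends to zero. So its right derivative $m'$ is negative. Put $H(s)=-s^2m'(s)$. For $0<s_1<s_2$, the prices $p_i=-m'(s_i)$ satisfy $p_1\ge p_2$ and $s_i\in D(p_i)$. Then
\[
H(s_1)=p_1s_1^2\le p_2s_2^2=H(s_2).
\]
This follows from \eqref{e:elastic} if $p_1>p_2$, and it holds strictly if $p_1=p_2$. Since $m(s)=\int_s^\infty H(x)x^{-2}dx$, the locally Lipschitz function $g$ has right derivative
\[
m(s)-\frac{H(s)}s=\int_0^\infty\frac{(H(x)-H(s))^+}{x^2}\,dx ,
\]
which is non-increasing in $s$. In the strict case, $H$ is strictly increasing and this derivative is strictly decreasing. \qed

\subsection{Claims in Section~\ref{s:value}}

\subsubsection{Proof of Theorem~\ref{t:main}}

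We use Theorem~\ref{t:concave}, which is proved below. Put $F(\lambda,\delta)=\sum_k\lambda_km(\lambda_k\delta_k)$. Its $k$th term is linear in $\lambda_k$ if $\delta_k=0$. Otherwise it equals $g(\lambda_k\delta_k)/\delta_k$ and is strictly concave. So $\ell^*$ is a minimum of concave functions by \eqref{e:reduce}, and $\pi^*$ is convex. Both are symmetric in $\lambda$.

Let $\lambda'$ be a spread of $\lambda$. Write $\lambda=\sum_jc_j\lambda^j$, where the $\lambda^j$ are permutations of $\lambda'$ and the weights $c_j>0$ sum to one. If $\delta$ is optimal for $\lambda$, then
\begin{equation}\label{e:jensen}
K\ell^*(\lambda)=F(\lambda,\delta)\ge\sum_jc_jF(\lambda^j,\delta)\ge K\ell^*(\lambda').
\end{equation}
Thus $\Pi(\lambda')\ge\Pi(\lambda)$.

Suppose that $\max_k\lambda'_k>\max_k\lambda_k$ and that \eqref{e:jensen} holds with equality. Then $\delta$ is optimal for $\lambda^1$, and strict concavity gives $\lambda^1_k=\lambda_k$ whenever $\delta_k>0$. So the largest entry of $\lambda^1$ receives no observations, while some strictly smaller entry receives $\delta_k>0$. But the gain $x(1-m(x\delta_k))$ is strictly increasing in $x$ by Lemma~\ref{l:curve}. Moving those observations to the largest entry therefore lowers the loss, a contradiction. This proves (iii).

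Every $\lambda$ is a spread of $(\lb,\dots,\lb)$, and its largest entry exceeds $\lb$ unless all entries are equal. So (iii) implies (i) and (ii). \qed

\subsubsection{Proof of Theorem~\ref{t:concave} for fixed samples}

The Brascamp--Lieb (1976) inequality implies that $\operatorname{Var}f\le t^{-1}\E(f')^2$ under any density equal to $e^{-tz^2/2}$ times a log-concave function. Apply it under $P_{t,y}$ to $z$ and to $(z-M)^2$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{e:BL}
V\le1/t,\qquad|\kappa|\le\sqrt V\sqrt{4V/t}\le2t^{-3/2}.
\end{equation}
Guo et al.\ (2011, Proposition~9) show that $m_F'(s)=-\E V^2$ and $m_F''(s)=\E[2V^3-\kappa^2]$ for every shape and every $s>0$, where $V$ and $\kappa$ are evaluated at $(s,Y_s)$. Hence
\[
(s\,m_F(s))''=-\E\big[2V^2(1-sV)+s\kappa^2\big].
\]
This is negative because $0<sV\le1$ and $\E[sV]\le s/(1+s)<1$. \qed

\subsubsection{Proof of Theorem~\ref{t:concave} for sequential samples}

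Throughout, $P$ is log-concave. Write the price as $b^2$ with $b>0$. For $t>0$ define
\[
U_b(t,y)\equiv\sup_{\tau\ge t}\E_{t,y}\int_t^\tau\big(V(x,Y_x)^2-b^2\big)\,dx,
\]
where $\E_{t,y}$ refers to the diffusion $Y$ started from $Y_t=y$. Let $C_b=\{U_b>0\}$, and let $\tau_b$ be the first time $x\ge t$ at which $(x,Y_x)\notin C_b$. Thus $\tau_b$ is a date, not a remaining duration. The proof uses three lemmas.

\begin{lemma}\label{l:reg}
The function $U=U_b$ has the following properties.
\begin{enumerate}
\item[(i)] If $t\ge1/b$, then $U=0$. If $t<1/b$, then $bt+\sqrt{tU}<1$.
\item[(ii)] $U$ and $U_y$ are continuous on $(0,\infty)\times\R$, and $|U_y|\le8t^{-3/2}$.
\item[(iii)] The time $\tau_b$ is optimal. On the open set $C_b$, the function $U$ is smooth and $\Lc U=b^2-V^2$. Off $C_b$, we have $U_y=0$ and $V\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{e:BL}, the integrand is non-positive after time $1/b$. For $t<1/b$,
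\[
U(t,y)\le\E_{t,y}\int_t^{1/b}(V^2-b^2)^+dx<\int_t^{1/b}(x^{-2}-b^2)\,dx=\frac{(1-bt)^2}t .
\]
The second inequality is strict because $Y_x$ has full support and $V(x,\cdot)$ is not identically $1/x$, as $m_F(x)<1/x$.

(ii) We have $0<M_y(x,\cdot)\le1/x$. So two solutions started from $y$ and $y'$ at time $t$, and driven by the same $B$, differ by at most $(x/t)|y-y'|$ at time $x$. Also $|(V^2)_y|\le4x^{-5/2}$ by \eqref{e:BL}. Thus $U(t,\cdot)$ is Lipschitz with constant $\int_t^\infty4x^{-5/2}(x/t)\,dx=8t^{-3/2}$.

For $\varepsilon>0$, dynamic programming gives
\[
\big|U(t,y)-\E_{t,y}U(t+\varepsilon,Y_{t+\varepsilon})\big|\le\varepsilon\max\{b^2,t^{-2}\}.
\]
Together with the Lipschitz bound, this makes $U$ jointly continuous. By Bayes' rule,
\[
\Xi(t,y)\,\E_{t,y}U(t+\varepsilon,Y_{t+\varepsilon})=\E\,(\Xi U)(t+\varepsilon,y+W_\varepsilon).
\]
Combine the last two displays, divide by $\varepsilon$, integrate against a test function, and let $\varepsilon\to0$. This shows that the distribution $(\partial_t+\frac12\partial_y^2)(\Xi U)$ is a locally bounded function. A continuous solution of the heat equation with a locally bounded source has a continuous spatial derivative, by interior $L^p$ estimates and Sobolev embedding (Krylov, 2008). So $U_y$ is continuous.

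(iii) Since $U$ is continuous and the horizon is effectively finite, the optimality of $\tau_b$ and the equation on $C_b$ are standard (Peskir and Shiryaev, 2006, Chapters~I and~III). The coefficients are smooth, so $U$ is smooth on $C_b$. Off $C_b$, the function $U\ge0$ is at its minimum, so $U_y=0$. If $V>b$ at a point, then continuing until the exit from a small neighborhood is profitable, so the point lies in $C_b$.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{l:grad}
On $C_b$, the function $U=U_b$ satisfies
\[
\frac{U_y^2}{4U}+V^2<\Big(b+\sqrt{U/t}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Fix $\alpha\in[0,1/b)$. For $t>\alpha$ define
\[
h=t-\alpha,\quad R=\sqrt{U+\alpha^2b^3},\quad q=R_y,\quad N=\sqrt{q^2+V^2},\quad r=\frac R{\sqrt h},\quad Q=N-b-r .
\]
These functions are smooth on $\Omega=C_b\cap\{t>\alpha\}$. The claim is that $Q<0$ on $\Omega$ when $\alpha=0$. Positive values of $\alpha$ let us avoid any analysis of the boundary of $C_b$. On $\Omega$ we have $t<1/b$, so Lemma~\ref{l:reg}(i) gives
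\begin{equation}\label{e:slack}
h(b+r)\le bt-b\alpha+\sqrt{tU}+\alpha\sqrt{tb^3}<1 .
\end{equation}

\emph{Step 1: a differential inequality.}
On $\Omega$ we have $2R\,\Lc R+q^2=\Lc U=b^2-V^2$. With \eqref{e:gen}, this gives
\begin{equation}\label{e:LR}
\Lc R=\frac{b^2-N^2}{2R},\qquad \Lc q=-\frac{NN_y}R+\frac{(N^2-b^2)q}{2R^2}-Vq .
\end{equation}
Since $N$ is a convex function of $(q,V)$ and $\Lc V=-V^2$,
\[
\Lc N\ge\frac{q\,\Lc q+V\Lc V}N=-\frac qRN_y+\frac{(N^2-b^2)q^2}{2R^2N}-VN .
\]
Moreover,
\[
-h\,\Lc r=\frac{N^2-b^2}{2r}+\frac r2,\qquad N_y=Q_y+\frac q{\sqrt h}.
\]
Put $\Ac=\Lc+(q/R)\partial_y$. The last two displays and $R=r\sqrt h$ give
\[
h\,\Ac Q\ge(N^2-b^2)\Big(\frac{q^2}{2r^2N}+\frac1{2r}\Big)-\frac{q^2}r+\frac r2-hVN .
\]
Substituting $N^2-b^2=Q(Q+2b)+2rN-r^2$ turns the right-hand side into
\[
Q(Q+2b)\Big(\frac{q^2}{2r^2N}+\frac1{2r}\Big)+N-\frac{q^2}{2N}-hVN .
\]
Now $N-q^2/(2N)=(N^2+V^2)/(2N)\ge V$ and $N=Q+b+r$. So \eqref{e:slack} yields
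\begin{equation}\label{e:key}
\Ac Q+VQ\ge\frac Vh\big(1-h(b+r)\big)>0\qquad\text{at each point of $\Omega$ where $Q\ge0$.}
\end{equation}

\emph{Step 2: $Q\le0$ when $\alpha>0$.}
By Lemma~\ref{l:reg}(ii), $Q$ is continuous and $N$ is bounded on the strip $(\alpha,1/b]\times\R$. Off $C_b$, and in particular at $t=1/b$, we have $N=V\le b$ and hence $Q<0$. Also $Q\to-\infty$ uniformly in $y$ as $t\downarrow\alpha$.

Suppose $t^2Q=2c>0$ at some point of the strip. Then, for all small $\eta>0$, the function
\[
\Psi=t^2Q-\eta\log(1+y^2)
\]
attains a maximum of at least $c$ over the strip, at a point of the open set $\Omega$. At that point $\Ac\Psi\le0$ and $t^2Q\ge c$. By \eqref{e:key}, together with $tV\le1$ and $t<1/b$,
\[
\Ac(t^2Q)\ge2tQ-t^2VQ\ge tQ\ge bc .
\]
On the strip, $q/R$ is bounded and $|M|$ is at most a constant times $1+|y|$. So $\Ac\log(1+y^2)\le c'$ for a constant $c'$ that does not depend on $\eta$. Thus $0\ge bc-\eta c'$, which is false for small $\eta$.

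\emph{Step 3: $Q<0$ when $\alpha=0$.}
Letting $\alpha\downarrow0$ at each point of $C_b$ gives $Q\le0$ there. A point where $Q=0$ would be an interior maximum. It would have $\Ac Q\le0$, contrary to \eqref{e:key}.
\end{proof}

\begin{lemma}\label{l:compare}
Let $0<a<b$ and $t>0$. If $(t,y)$ lies in the closure of $C_b$, then $a\,\E_{t,y}\tau_a>bt$.
\end{lemma}

\begin{proof}
Use the notation of the previous proof with $\alpha=0$. By \eqref{e:LR} and Lemma~\ref{l:grad}, on $C_b$ we have
\[
\Lc\big(bt+\sqrt{tU_b}\big)=b+\frac r2+\frac{b^2-N^2}{2r}=\frac{(b+r)^2-N^2}{2r}>0 .
\]
The function $bt+\sqrt{tU_b}$ is continuous, is at most one on $C_b$, and equals $b\tau_b$ at the exit point. Apply It\^o's formula up to the exit times from an increasing sequence of compact sets exhausting $C_b$, and pass to the limit by bounded and monotone convergence. Since the price was arbitrary, for every $\beta>0$ we obtain
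\begin{equation}\label{e:time}
\beta\,\E_{t,y}\tau_\beta>\beta t+\sqrt{tU_\beta(t,y)}\qquad\text{on }C_\beta .
\end{equation}

Fix $(t,y)\in C_b$ and put $\omega(\beta)=U_\beta(t,y)$. This is a convex, non-increasing function of $\beta^2$. So it is Lipschitz and positive on $[a,b]$. Wherever it is differentiable, the envelope theorem and \eqref{e:time} give
\[
-\omega'(\beta)=2\beta\,(\E_{t,y}\tau_\beta-t)\ge2\sqrt{t\,\omega(\beta)} .
\]
Thus $(\sqrt\omega)'\le-\sqrt t$ almost everywhere. Integrating over $[a,b]$ gives
\[
\sqrt{tU_a(t,y)}\ge t(b-a).
\]
By continuity, this also holds at points of the closure of $C_b$ with $t>0$. Such points therefore lie in $C_a$, and \eqref{e:time} gives $a\,\E_{t,y}\tau_a>at+t(b-a)=bt$.
\end{proof}

\begin{proof}[Completion of the proof]
Start $Y$ from $(0,0)$, and define $U_b(0,0)$ by the same supremum as before. The gain process is continuous, and by \eqref{e:var} it is dominated on $[0,1/b]$ by an integrable variable. So $\tau_b=\inf\{t\ge0:U_b(t,Y_t)=0\}\le1/b$ is optimal. By \eqref{e:var}, it minimizes $\E[V(\tau,Y_\tau)+b^2\tau]$.

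If $a<b$, then $U_a\ge U_b$ and so $\tau_a\ge\tau_b$. On the event $\{\tau_b>0\}$, the point $(\tau_b,Y_{\tau_b})$ lies in the closure of $C_b$. Lemma~\ref{l:compare} and the strong Markov property then give
\begin{equation}\label{e:mono}
a\,\E\tau_a\ge b\,\E\tau_b,\qquad\text{strictly if }\E\tau_b>0 .
\end{equation}

Next we show that $\E\tau_b\in D(b^2)$. A sequential sample can observe the increments of $Y$ on a grid of mesh $\varepsilon$. The Brownian bridges between grid points are independent of $Z$ and of those increments, so the agent can simulate them privately. She can therefore stop at the first grid point at or after $\tau_b$, using a bounded number of rounds. Hence $m_S(\E\tau_b+\varepsilon)\le\E V(\tau_b,Y_{\tau_b})$. Letting $\varepsilon\to0$ gives, for every $s\ge0$,
\[
m_S(\E\tau_b)+b^2\E\tau_b\le\E\big[V(\tau_b,Y_{\tau_b})+b^2\tau_b\big]\le m_S(s)+b^2s ,
\]
where the second inequality follows from \eqref{e:embed} and the optimality of $\tau_b$.

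So $d(x)\equiv\E\tau_{\sqrt x}$ belongs to $D(x)$. Take $p>p'$, $s\in D(p)$, and $s'\in D(p')$. Adding the optimality inequalities at two prices shows that demand is non-increasing, so $s\le d(x)\le s'$ for $x\in(p',p)$. By \eqref{e:mono}, $\sqrt x\,d(x)$ is non-increasing on $(p',p)$, and it is strictly decreasing if $s>0$. Its limit at $p$ is at least $\sqrt p\,s$, and its limit at $p'$ is at most $\sqrt{p'}\,s'$. Thus demand is strictly half-elastic. By Lemmas~\ref{l:curve} and~\ref{l:demand}, $s\,m_S(s)$ is strictly concave.
\end{proof}

\subsection{Claims in Section~\ref{s:which}}

\subsubsection{Proof of Theorem~\ref{t:iff}}

Inequality \eqref{e:jensen} needs only the concavity of $g$, so (a) implies (b). Statement (b) implies (c) because $\lambda$ is a spread of $(\lb,\lb)$.

Assume (c). For $x,b>0$ define
\[
f(x)=\min_{\delta\ge0}\{x\,m(x\delta)+\delta\},\qquad\psi(b)=\min_{s\ge0}\{m(s)+b^2s\}.
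\]
Then $\psi(b)=bf(1/b)$. Both functions are continuous, since $\psi$ is concave in $b^2$. By Proposition~\ref{p:reduce} with $K=2$,
\[
f(\lambda_1)+f(\lambda_2)=\inf_{n>0}\{2\ell^*(\lambda)+n\},
\]
where $\ell^*$ is evaluated at budget $n$. Statement (c) says that $\ell^*(\lambda)\le\ell^*(\lb,\lb)$ at every budget. So $f(\lambda_1)+f(\lambda_2)\le2f(\lb)$, and $f$ is concave. Its perspective $\psi$ is therefore concave in $b$.

If $s\in D(b^2)$, then $\beta\mapsto m(s)+\beta^2s$ touches $\psi$ from above at $b$. So $2bs$ is a supergradient of $\psi$ at $b$. Supergradients of a concave function are non-increasing, which is (d).

Finally, if $m$ is convex, then (d) implies (a) by Lemma~\ref{l:demand}. The curve $m_S$ is always convex by Lemma~\ref{l:curve}. \qed

\subsubsection{Proof of Proposition~\ref{p:discrete}}

We first check that $g(s)\to0$ as $s\to\infty$. Fix $\varepsilon,c>0$ and a finite set $S$ with $P(S)\ge1-\varepsilon$. Given $X=Z+u/\sqrt s$ with $u$ standard normal, estimate $Z$ by the point of $S$ nearest to $X$ if that point is within $c/\sqrt s$ of $X$. Otherwise estimate $Z$ by $X$.

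Then $s$ times the squared error is at most $(|u|+c)^2$. As $s\to\infty$, it tends to zero if $Z\in S$ and $|u|\le c$, and to $u^2$ otherwise. Dominated convergence gives
\[
\limsup_{s\to\infty}s\,m_F(s)\le\varepsilon+\E[u^2;|u|>c].
\]
Since $\varepsilon$ and $c$ are arbitrary and $m_S\le m_F$, we have $g(s)\to0$ under both protocols.

Now let $s\in D(b^2)$ and $\varepsilon>0$. Comparing $s$ with $\varepsilon/b$ gives $bs\le g(\varepsilon/b)/\varepsilon+\varepsilon$. So $bs\to0$ as $b\to0$. If demand were half-elastic, then this would force $D(p)=\{0\}$ for all $p$. Then $m(s)\ge1-ps$ for all $p,s>0$, so $m\equiv1$, contrary to Lemma~\ref{l:curve}. Thus (d) fails, and by Theorem~\ref{t:iff} so does (c). \qed

\end{document}
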